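\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Baum--Connes does not imply its localisation]{The Baum--Connes conjecture does not imply its localisation at the unit element}
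\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antonini, Azzali and Skandalis proved that injectivity of their localised assembly map $\mu_\tau$ implies the strong Novikov conjecture. We show that it is strictly stronger, and that it does not even follow from the Baum--Connes conjecture without coefficients. There is a finitely presented torsion-free group whose Baum--Connes map is an isomorphism while $\mu_\tau$ is neither injective nor surjective. Moreover, every countable torsion-free group satisfying the Baum--Connes conjecture embeds, injectively on rational homology in degrees at least two, in another such group for which $\mu_\tau$ has rank one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A countable discrete group $G$ has a Baum--Connes assembly map and a Mishchenko--Kasparov assembly map,
$$
\mu:K_*^{\rm top}(G)\longrightarrow K_*(C^*_rG),\qquad \tilde\mu:K_*(BG)\longrightarrow K_*(C^*_rG),
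$$
which coincide when $G$ is torsion-free \cite{BCH}. We say that $G$ satisfies the Baum--Connes conjecture if $\mu$ is bijective, and the strong Novikov conjecture if $\tilde\mu$ is rationally injective.

Using $KK$-theory with real coefficients and the idempotent $[\tau]$ defined by the group trace, Antonini, Azzali and Skandalis \cite{AAS} introduced a third map,
$$
\mu_\tau:K^{\rm top}_{*,\R}(G)_\tau\longrightarrow K_{*,\R}(C^*_rG)_\tau .
$$
Their main results place it between the two classical ones.
\begin{itemize}
\item If $\mu_\tau$ is injective, then $G$ satisfies the strong Novikov conjecture \cite[Theorem 6.2]{AAS}.
\item If the Baum--Connes map with coefficients in every ${\rm II}_1$-factor, with trivial action, is injective (\emph{resp.}\ surjective), then so is $\mu_\tau$ \cite[Theorem 3.10]{AAS}.
\end{itemize}
The source of $\mu_\tau$ is just $K_*(BG)\otimes\R$, so two improvements suggest themselves. The first implication might be an equivalence. The ${\rm II}_1$-factors might be superfluous in the second, so that the Baum--Connes conjecture for $G$ would imply its localised form.

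We show that both are false.

\bigskip
\noindent\textbf{Theorem \ref{thm:A}.} \emph{There is a finitely generated torsion-free group $\G$ which satisfies the Baum--Connes conjecture and for which $\mu_\tau$ is not injective. The kernel contains a non-zero class carried by a closed surface.}

\bigskip
Finite presentation does not help, and surjectivity is lost as well.

\bigskip
\noindent\textbf{Theorem \ref{thm:B}.} \emph{There is a finitely presented torsion-free group which satisfies the Baum--Connes conjecture and for which $\mu_\tau$ is neither injective nor surjective.}

\bigskip
For every group, $\mu_\tau$ detects the homology of degrees $0$ and $1$ (Remark \ref{rem:low}). In higher degrees, any class can be made to disappear without losing the Baum--Connes conjecture.

\bigskip
\noindent\textbf{Theorem \ref{thm:C}.} \emph{Every countable torsion-free group $G_0$ satisfying the Baum--Connes conjecture embeds in a countable torsion-free group $G$ satisfying it, such that $H_m(G_0;\Q)\to H_m(G;\Q)$ is injective for all $m\ge2$ and $\mu_\tau$ vanishes on the whole reduced $K$-homology $\widetilde K_*(BG)\otimes\R$.}

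\bigskip
Counterexamples to the localised conjecture with coefficients were given in \cite[Section 7]{AAS}, following \cite{HLS}. Without coefficients, Wang, Wang, Zhang and Zhou \cite[Section 5.2]{WWZZ} deduced non-injectivity of $\mu_\tau$ from OpenAI's counterexample \cite{OA} to the strong Novikov conjecture, by the contrapositive of the first implication above. That argument cannot separate the two properties. They also give groups and coefficient algebras for which the localised conjecture holds and the classical one fails. Our examples go in the opposite direction and have no coefficients. We do not know whether a group with $\mu_\tau$ bijective can fail the Baum--Connes conjecture without coefficients.

\medskip
Let us describe the construction. The idea of cancelling a class of degree two by pushing it up a connected tower of expanders with voltages, while small cancellation keeps it alive in homology, is due to \cite{OA}. There the cancellation takes place in $C^*_r\G$, which is exactly what we must prevent. We use a surface class which is multiplied by an integer $n$ at each floor of the tower, and compensate on the $j$-th floor by a projection of trace $n^{-j}$. The whole tower then fits in a ${\rm II}_1$-factor $N$, and the class vanishes in $K_0(C^*_r\G\otimes N)$.

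On the other hand, we prove that $\G$ has the rapid decay property and is a direct limit of hyperbolic groups, so that Lafforgue's work computes $K_*(C^*_r\G)$. Our labelling uses Osajda's method \cite{Os}. The idea of bounding the cardinality of overlaps in order to get rapid decay appears in the work of Alekseev and Finn-Sell \cite{AFS}, who obtain groups that contain expanders and satisfy the Baum--Connes conjecture. Their groups are lacunary hyperbolic, and they prove injectivity with all coefficients for such groups, so $\mu_\tau$ is injective there. We need one connected relator with cycles at every scale, and we give the proofs in that setting.

\bigskip
\textbf{Notation.} Tensor products of $C^*$-algebras are minimal, and $K$-homology has compact supports. The hyperfinite ${\rm II}_1$-factor is $\cR$. The regular representation is $\lambda$. An edge path is \emph{reduced} if it does not backtrack.

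\section{Real coefficients and permanence properties}

\subsection{Null classes}
For a $C^*$-algebra $D$ one has $K_{*,\R}(D)=\varinjlim_N K_*(D\otimes N)$, where $N$ runs over ${\rm II}_1$-factors. The exterior product gives a map $\beta:K_*(D)\otimes\R\to K_{*,\R}(D)$. The element $[\tau]\in KK^G_\R(\C,\C)$ is a central idempotent. It acts on both sides of the assembly map $\mu_\R$ with real coefficients, and $\mu_\tau$ is the restriction of $\mu_\R$ to the images of $[\tau]$. By \cite[Theorem 5.4, Remarks 6.1 and 6.3]{AAS},
\begin{equation}\label{eq:beta}
K^{\rm top}_{*,\R}(G)_\tau\cong K_*(BG)\otimes\R\qquad\text{and}\qquad\mu_\tau=\beta\circ(\tilde\mu\otimes1).
\end{equation}
If $G$ is torsion-free, $[\tau]$ acts as the identity on the source of $\mu_\R$, for any coefficient algebra \cite[Proposition 4.4]{AAS}.

\begin{definition}
A class $y\in K_*(BG)$ is \emph{$\cR$-null} if $\tilde\mu(y)\otimes[1]=0$ in $K_*(C^*_rG\otimes\cR)$.
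\end{definition}

By \eqref{eq:beta}, $\mu_\tau$ vanishes on $\cR$-null classes. Since $\tilde\mu$ is natural and multiplicative, an $\cR$-null class remains so in any larger group, and its exterior product with any class of any group is $\cR$-null.

\subsection{Two classes of groups}\label{sec:perm}
Let $\cB$ be the class of countable torsion-free groups satisfying the Baum--Connes conjecture. Let $\cK\subset\cB$ consist of those satisfying it with all coefficients. In Section \ref{sec:more} we use the following facts.
\begin{enumerate}
\item[(P1)] Countable torsion-free a-T-menable groups belong to $\cK$ \cite{HK}.
\item[(P2)] The class $\cK$ is closed under subgroups. If $K\in\cK$ and $G\in\cB$, then $K\times G\in\cB$ \cite{CE}.
\item[(P3)] Let a countable group $G$ act on a tree, without inversion, with edge set $E$. For any coefficients, assembly intertwines the Mayer--Vietoris sequence with Pimsner's six-term exact sequence. The boundary maps $\partial$ are the products with a class in $KK_1^G(\C,c_0(E))$ and with its descent \cite{Pi,Oy}. In particular, if all vertex and edge stabilisers are in $\cB$ (\emph{resp.}\ $\cK$), then so is $G$.
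\end{enumerate}

\section{A tower of expanders and its group}

\subsection{An expanding surface class}

\begin{lemma}\label{lem:L}
For arbitrarily large integers $n$ there are a hyperbolic group $L$, an element $t\in L$, a finitely generated subgroup $W\subset L$, and a closed oriented surface group $\Sigma\subset W$ with $t\Sigma t^{-1}\subset W$, having the following properties. Put $A_k=\langle t^jWt^{-j}:0\le j\le k\rangle$ and $A=\bigcup_kA_k$.
\begin{enumerate}
\item Each $A_k$ is hyperbolic. The groups $A_k$ and $A$ have three-dimensional classifying spaces.
\item The fundamental class $[\Sigma]$ is non-zero in $H_2(A;\Q)$.
\item $(\Ad t)_*[\Sigma]=n[\Sigma]$ in $H_2(W;\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a compact connected oriented hyperbolic $3$-manifold with non-empty connected totally geodesic boundary \cite[Section 3.3]{Th}. The boundary subgroup has infinite index and is separable \cite{LN}. Hence some finite regular cover $M$ has $m+1\ge3$ boundary components. Deck transformations identify them all with one oriented hyperbolic surface $V$.

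Take copies $M_i,V_i$ for $i\in\Z$. Glue the first $m$ boundary components of $M_i$ to $V_i$ and the last one to $V_{i+1}$. The resulting space $\cM$ is locally CAT$(-1)$ \cite[Chapter II.11]{BH}, and $\cM/\Z$ is compact. Let $L=\pi_1(\cM/\Z)$, based in the image of $V_0$. The subspaces $\cM_k=M_0\cup\dots\cup M_{k-1}$ are compact and locally convex. They are therefore aspherical and $\pi_1$-injective, with hyperbolic fundamental groups.

Let $l>0$ be even and put $n=m^l$, $W=\pi_1\cM_l$ and $\Sigma=\pi_1V_0$. Let $t$ be represented by a path in $\cM_l$ from the base point to its translate in $V_l$. Then $A_k=\pi_1\cM_{(k+1)l}$, which gives (1). The kernel of $\bigoplus_iH_2(V_i)\to H_2(\cM)$ is generated by the classes $\partial[M_i]=m[V_i]+[V_{i+1}]$. This gives (3). It also gives (2), because the functional $[V_i]\mapsto(-m)^i$ vanishes on this kernel.
\end{proof}

\subsection{The tower}
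Let $b_0,b_1,\dots\in SL_2(\Z)$ be a basis of a free subgroup of infinite rank. Bourgain and Varj\'u \cite[Theorem 1]{BV} prove that the congruence quotients of a finitely generated Zariski dense subgroup of $SL_2(\Z)$ form an expander family, and that the quotient modulo $q$ is all of $SL_2(\Z/q)$ when $q$ is coprime to a fixed integer. We can thus fix a prime $p$ such that the Cayley graphs of the groups $SL_2(\Z/p^h)$ with respect to $b_1,b_2$ are connected and have a uniform spectral gap.

Apply Lemma \ref{lem:L} with $n>p^3$, and let $w_3,\dots,w_\nu$ generate $W$. Put
$$
\kappa=\max_{i\le\nu}\|b_i^{\pm1}\|,\qquad c=\min\Big\{\frac12,\frac{\log p}{2\log 2\kappa}\Big\}.
$$
Fix a power $\eps$ of $1/2$ with $\eps\le c/200$, and put $h_0=2/\eps$.

The \emph{tower} $T$ is a directed graph with vertex set $\bigsqcup_{j\ge0}X_j$, where $X_j=SL_2(\Z/p^{h_0+j})$. A vertex $x\in X_j$ has \emph{height} $h(x)=h_0+j$. One edge of each \emph{type} $0,\dots,\nu$ starts at $x$:
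\begin{itemize}
\item for $i\ge1$, the edge of type $i$ ends at $xb_i\in X_j$;
\item the edge of type $0$ ends at the lexicographically first lift of $xb_0$ to $X_{j+1}$.
\end{itemize}
At most one edge of each type ends at a given vertex, so degrees are at most $d=2\nu+2$.

\begin{lemma}\label{lem:girth}
A non-trivial reduced closed path in $T$ based at $x$ has length at least $c\,h(x)$.
\end{lemma}

\begin{proof}
Let $l$ be its length and $h=h(x)$. We may assume $l\le h/2$, so that the path stays at heights at least $h/2$. Its types spell a reduced word in the $b_i$. This word represents a matrix $b\ne1$ congruent to $1$ modulo $p^{\lceil h/2\rceil}$. Hence $p^{h/2}\le\|b-1\|\le(2\kappa)^l$.
\end{proof}

\subsection{The labelling}
Consider a labelling of the edges of $T$ in which the label determines the type. Let $T^{(2)}$ be the graph whose vertices are the pairs of distinct vertices of $T$, and whose edges are the pairs of distinct edges with the same label. Both projections $T^{(2)}\to T$ are immersions.

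\begin{prop}\label{prop:label}
There is a computable such labelling $\ell$, with values in a finite set $S$, for which the component of any vertex $(x,x')$ of $T^{(2)}$ is a tree with fewer than $\eps h(x)$ vertices.
\end{prop}

\begin{proof}
Put $\iota(x)=\lfloor\log_2h(x)\rfloor$ and $i_0=\log_2h_0$. For $i\ge i_0$, let $\Omega_i$ be the subgraph spanned by the vertices with $\iota\in\{i,i+1\}$, and let $m_i=\eps2^i$. This is an integer, $m_i\ge2$, and $|\Omega_i|\le p^{12m_i/\eps}$. Put $D=2d^4p^{12/\eps}$ and $q=81D^2$. We first construct vertex colourings $\chi_i:\Omega_i\to\{1,\dots,q\}$ with the following property.
\begin{itemize}
\item[$(*)$] Let $i\le i'$, let $U$ be a tree with $m_i$ vertices, and let $\varphi:U\to\Omega_i$, $\psi:U\to\Omega_{i'}$ be embeddings with $\varphi(u)\ne\psi(u)$ for all $u$. Then $\chi_i\varphi\ne\chi_{i'}\psi$.
\end{itemize}

Suppose the $\chi_i$ with $i<i'$ are chosen, and take $\chi_{i'}$ uniformly at random. Call $\chi_i\varphi=\chi_{i'}\psi$ a bad event of order $m=m_i$. It depends on at most $2m$ vertices of $\Omega_{i'}$. If $i<i'$, its probability is $q^{-m}$. If $i=i'$, the pairs $\{\varphi(u),\psi(u)\}$ form a graph with at least $m$ vertices, none isolated. A spanning forest has at least $m/2$ edges, so the probability is at most $q^{-m/2}$.

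The event is determined by the two images of a walk of length $2m-2$ covering $U$, and this walk can start at any vertex. So a given vertex is involved in at most $2|\Omega_i|d^{4m}\le D^m$ events of order $m$. Give an event $E$ of order $m$ the weight $a_E=(4D)^{-m}$. The events involving a given vertex have total weight at most $\sum_{m\ge1}4^{-m}=1/3$. Therefore
$$
a_E\prod_{E'}(1-a_{E'})\ge(4D)^{-m}(2/3)^{2m}=q^{-m/2}\ge\Pr(E),
$$
where $E'$ runs over the events sharing a vertex with $E$. By the Lov\'asz local lemma some colouring avoids all bad events. We take the lexicographically first one.

For $k=\iota(x)$ put $\chi(x)=(k\bmod3,\chi_{k-1}(x),\chi_k(x))$, with $\chi_{i_0-1}=1$. Label each edge by its type and the values of $\chi$ at its two ends.

Suppose that the component of $(x,x')$ has at least $\eps h(x)$ vertices. Exchanging the coordinates if necessary, assume $h(x)\le h(x')$. Take a subtree through $(x,x')$ with $m_k$ vertices, where $k=\iota(x)$. The heights in its first projection lie between $(1-\eps)h(x)$ and $(1+\eps)h(x)$. So this projection lies in $\Omega_i$ for some $i\in\{k-1,k\}$ with $i\ge i_0$. Shrink the subtree to a tree $U\ni(x,x')$ with $m_i$ vertices. Its two projections $\varphi,\psi$ are embeddings by Lemma \ref{lem:girth}, and $\chi\varphi=\chi\psi$.

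The function $\iota\psi-\iota\varphi$ is divisible by $3$ and changes by at most $2$ along an edge. It is thus a constant $\delta\ge0$. Then $\psi(U)\subset\Omega_{i+\delta}$ and $\chi_i\varphi=\chi_{i+\delta}\psi$, contrary to $(*)$. This proves the bound. By Lemma \ref{lem:girth}, a component satisfying the bound at all its vertices has no cycle.
\end{proof}

\subsection{The group}\label{sec:group}
Put $w_0=t$ and $w_1=w_2=1$. Let $Y$ be the graph with vertices $(x,at^j)$, where $x\in X_j$ and $a\in A$. An edge of $T$ of type $i$ from $x$ to $x'$ lifts to edges from $(x,g)$ to $(x',gw_i)$ with the same label. The edges of types $0,1,2$ connect $T$, and the elements $t^jw_it^{-j}$ with $i\ge3$ generate $A$. So $Y$ is a connected regular cover of $T$ with deck group $A$. Define
$$
\G=\langle\,S\mid\text{labels of the closed paths of }Y\,\rangle,
$$
and let $\cC$ be its Cayley graph.

Suppose that a subpath of a simple closed path $\gamma$ of $Y$ has the same label as a path which is not one of its $A$-translates. It then defines a reduced path in $T^{(2)}$, so its length is less than $|\gamma|/200$. In particular $Y$ satisfies the graphical small cancellation condition $Gr'(1/6)$. We use two consequences of this condition.
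\begin{enumerate}
\item[(G1)] Every label-preserving map $Y\to\cC$ is an isometric embedding with convex image \cite[Lemma 2.15]{GS}.
\item[(G2)] Every closed path in $\cC$ bounds a van Kampen diagram whose faces are labelled by simple closed paths of $Y$, and in which the label of every interior arc occurs in $Y$ at two places not related by a label-preserving automorphism \cite[Lemma 2.13]{Gr}.
\end{enumerate}

Fix $o\in X_0$ and embed $Y$ in $\cC$ by sending $(o,1)$ to $1$. Then $a\mapsto(o,a)$ embeds $A$ as a subgroup of $\G$, and the deck action becomes left multiplication. We call the translates $gY$, for $gA\in\G/A$, the \emph{sheets}. Each sheet $Z$ projects to $T$, and so carries a $1$-Lipschitz height function $h_Z$.

The intersection of two distinct sheets is convex and immerses in $T^{(2)}$. Since a connected graph immersed in a tree is embedded,
\begin{equation}\label{eq:overlap}
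Z\cap Z'\text{ is a tree with fewer than }\eps h_Z(v)\text{ vertices}\qquad(Z\ne Z',\ v\in Z\cap Z').
\end{equation}
A \emph{piece} is a reduced path contained in two distinct sheets. All our diagrams will be as in (G2). Each face $\Pi$ then lies in a unique sheet, and its interior arcs are pieces, of length less than $|\partial\Pi|/200$.

Using only the floors $X_0,\dots,X_k$ and the group $A_k$, we obtain in the same way a graph $Y_k$ and a group $\G_k$ generated by $S$. We have $\G=\varinjlim\G_k$. Everything in this subsection and in the next section applies equally to $\G_k$.

\section{Geodesic triangles}

\subsection{Faces of a triangle}
We use the curvature count of Strebel \cite{St}. Consider a diagram homeomorphic to a disc, with at least two faces, and erase its vertices of degree two. Let $e(\Pi)$ and $i(\Pi)$ be the numbers of exterior and interior arcs of a face. Then $i(\Pi)\ge\max\{1,e(\Pi)\}$. As all degrees are at least three, Euler's formula gives
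\begin{equation}\label{eq:curv}
\sum_\Pi\big(6-2e(\Pi)-i(\Pi)\big)\ge6 .
\end{equation}

\begin{definition}
A sheet $Z$ \emph{follows} a geodesic $\alpha$ if the path $Z\cap\alpha$ has length at least $c\,h_Z(v)/24$ for one of its vertices $v$.
\end{definition}

\begin{lemma}\label{lem:follow}
If $Z$ follows $\alpha$, the ends of $Z\cap\alpha$ cannot be joined in $Z$ by three or fewer consecutive pieces. At most $|\alpha|$ sheets follow $\alpha$.
\end{lemma}

\begin{proof}
Let $\delta$ be the length of $Z\cap\alpha$ and $u$ one of its ends. Then $h_Z(u)\le25\delta/c$. By \eqref{eq:overlap}, three consecutive pieces starting at $u$ have total length at most $((1+\eps)^3-1)h_Z(u)\le100\eps\delta/c<\delta$. In particular $Z\cap\alpha$ is not a piece. So for distinct sheets following $\alpha$, these paths start with distinct edges.
\end{proof}

\begin{lemma}\label{lem:faces}
In a diagram for a geodesic triangle, the sheet of each face follows at least two sides. The length of each face is at most twice the perimeter of the triangle.
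\end{lemma}

\begin{proof}
Let $D_0$ be a maximal disc in the diagram. A geodesic has no non-trivial closed subpath, so each excursion of the boundary path away from $D_0$ contains a corner. Hence at most three marked vertices cut $\partial D_0$ into subpaths of the sides.

Suppose that $D_0$ has several faces, and apply \eqref{eq:curv}. A face with $e\ge2$ contributes at most $0$. A face with $e=0$ has $i>200$. If $e=1$ and no marked vertex is interior to the exterior arc, that arc is geodesic. It then makes up at most half of $\partial\Pi$, so $i>100$. There remain at most three faces, each contributing at most $3$. Thus every face contributes at least $-3$, that is, $2e+i\le9$.

Whether or not $D_0$ has several faces, $\partial\Pi$ is therefore a union of at most $12$ segments, each an interior arc or a subpath of a side. The interior arcs make up less than half of $\partial\Pi$, which gives the second assertion. The segments on a given side $\alpha$ have total length at most $|\partial\Pi|/2$, because $\alpha$ is geodesic. So some other segment has length at least $|\partial\Pi|/24$. It is too long to be an interior arc, so it lies on a side $\alpha'\ne\alpha$. By Lemma \ref{lem:girth}, the sheet of $\Pi$ follows $\alpha'$. As $\alpha$ was arbitrary, the sheet follows two sides.
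\end{proof}

A diagram $D$ for a triangle may be singular. Attaching an annulus along its boundary path gives a disc $\widehat D$ retracting onto $D$. Its boundary consists of three arcs which map onto the three sides.

\begin{lemma}\label{lem:entry}
Let $\alpha,\alpha'$ be geodesics with the same origin which meet a sheet $Z$ only at their endpoints $u\ne u'$. Then $u$ and $u'$ lie in a sheet $Z'\ne Z$ which follows both $\alpha$ and $\alpha'$.
\end{lemma}

\begin{proof}
Complete the triangle by a geodesic $\gamma\subset Z$ and take a diagram $D$. No face has sheet $Z$, since $Z$ follows neither $\alpha$ nor $\alpha'$. No other sheet follows $\gamma$. By the proof of Lemma \ref{lem:faces}, every face has edges on both $\alpha$ and $\alpha'$, and its sheet follows both.

Every edge of $\gamma$ lies on a face, as the triangle traverses it only once. Such a face gives a tripod in $\widehat D$ with one foot on each boundary arc. Distinct faces would give disjoint tripods, which is impossible in a disc. So a single face contains $\gamma$, and we take its sheet.
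\end{proof}

\subsection{Homology and hyperbolicity}

\begin{prop}\label{prop:asph}
A classifying space for $\G$ is obtained from $BA$ by attaching cells of dimension at most two. Hence $\G$ is torsion-free and $[\Sigma]\ne0$ in $H_2(\G;\Q)$.
\end{prop}

\begin{proof}
The double mapping cylinder of $BA\leftarrow T\to\bigvee_SS^1$ has fundamental group $\G$. Its universal cover is homotopy equivalent to $\cC$ with a cone attached on each sheet. To see that it is contractible, it suffices to show that $\bigoplus_ZH_1(Z)\to H_1(\cC)$ is injective.

Let $(z_Z)$ be a non-zero finite family of cycles. Among the vertices of their supports, choose $v$ farthest from $1$. Fix a geodesic $\alpha$ from $1$ to $v$. We claim that if $v$ is in the support of $z_Z$, then $Z\cap\alpha$ is not a piece.

Put $h=h_Z(v)$. The support of $z_Z$ contains a simple closed path through $v$. This path has a vertex $w$ with $2d(v,w)+1\ge ch$. Otherwise it would be a product of loops in $Z$ at $v$ of length less than $ch$, and these are null-homotopic by Lemma \ref{lem:girth}. Let $u'$ be the first vertex in $Z$ of a geodesic from $1$ to $w$. From $d(1,v)\ge d(1,w)$ we get $d(u',v)\ge d(u',w)$, and so $d(u',v)\ge(ch-1)/4$. If $Z\cap\alpha$ were a piece, Lemma \ref{lem:entry} would join $v$ to $u'$ by at most two pieces in $Z$, giving $d(u',v)\le3\eps h$. This is impossible, since $c\ge200\eps$ and $\eps h\ge2$. The claim follows.

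The paths $Z\cap\alpha$ for sheets $Z\ni v$ are terminal segments of $\alpha$, so they are nested. By the claim, $v$ is in the support of only one $z_Z$. Thus $\sum z_Z\ne0$.

It follows that $B\G$ is finite-dimensional and $H_3(B\G,BA;\Q)=0$. The last assertion now follows from Lemma \ref{lem:L}.
\end{proof}

\begin{prop}\label{prop:hyp}
The groups $\G_k$ are torsion-free and hyperbolic.
\end{prop}

\begin{proof}
The preceding proof shows that $\G_k$ is torsion-free. The hyperbolic group $A_k$ acts freely and cocompactly on $Y_k$. So there is $C$ such that every closed path of length $l$ in $Y_k$ has area at most $Cl$ with respect to the closed paths of length at most $C$. These short paths have finitely many labels.

We show by induction on $l$ that a closed path of length $l$ in the Cayley graph of $\G_k$ has area at most $2Cl$ with respect to these labels. We may assume that the path is simple, so that its diagram is a disc, and that there are several faces. By \eqref{eq:curv}, some face $\Pi$ has $e=1$ and $i\le3$. Removing it costs area at most $C|\partial\Pi|$ and shortens the boundary by at least $|\partial\Pi|/2$. Thus $\G_k$ has a finite presentation with a linear isoperimetric inequality.
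\end{proof}

\subsection{Reduction of a triangle to a sheet}
Fix an integer $r\ge1$. A vertex $v$ of a sheet $Z$ is \emph{low in $Z$} if $h_Z(v)\le7r/c$. Let $\alpha$ be a geodesic of length at most $r$. Let $\cH(\alpha)$ consist of the vertices of $\alpha$, together with all vertices $v\in Z\cap Z'$, where $Z\ne Z'$ follow $\alpha$ and $v$ is low in $Z$. This definition is $\G$-equivariant. By \eqref{eq:overlap} and Lemma \ref{lem:follow},
\begin{equation}\label{eq:hull}
|\cH(\alpha)|\le r+1+r^2\cdot7\eps r/c\le3r^3 .
\end{equation}

\begin{lemma}\label{lem:centre}
Let $\alpha_i$, $i\in\Z/3$, be the consecutive sides of a geodesic triangle, of length at most $r$. There are vertices $y_i$ with $y_i,y_{i+1}\in\cH(\alpha_i)$ such that one of the following holds.
\begin{enumerate}
\item[(a)] $y_1=y_2=y_3$.
\item[(b)] The $y_i$ are low vertices of one sheet $Z$, at mutual distance at most $2r$. For at least two values of $i$, no other sheet contains both $y_i$ and $y_{i+1}$.
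\end{enumerate}
\end{lemma}

\begin{proof}
Take a diagram $D$. By Lemmas \ref{lem:faces} and \ref{lem:girth}, the vertices of a face have height at most $6r/c$ in its sheet.

Suppose first that the sheet $Z$ of some face meets all three sides. That face touches the triangle, whose diameter is at most $2r$. So all points of the triangle in $Z$ are low in $Z$. Consider the two sides $\alpha,\alpha'$ issuing from the initial point of $\alpha_i$, named so that $Z$ follows $\alpha$. Let $u,u'$ be their first vertices in $Z$, and put $y_i=u'$. If $u=u'$, then $y_i$ is on both sides. Otherwise Lemma \ref{lem:entry} shows that $y_i\in\cH(\alpha)\cap\alpha'$, and that a piece joins $y_i$ to $u$. Finally, if $Z$ follows $\alpha_i$, then no piece joins $y_i$ to $y_{i+1}$, by Lemma \ref{lem:follow}. So (b) holds.

In the remaining case, the sheet of each face misses one side and follows the other two. For $\{i,j,k\}=\{1,2,3\}$, let $D_i$ be the union of the closed faces whose sheet misses $\alpha_i$ and of the intersection of $\alpha_j$ and $\alpha_k$ in $D$. An edge of $D$ lying on no face lies on two sides. So the $D_i$ cover $D$, the corner opposite to $\alpha_i$ is in $D_i$, and $\alpha_i\subset D_j\cup D_k$. The Knaster--Kuratowski--Mazurkiewicz lemma, applied to their preimages in $\widehat D$, gives a vertex $v\in D_1\cap D_2\cap D_3$.

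If $v\notin\alpha_i$, then $v$ lies on two faces whose sheets miss $\alpha_j$ and $\alpha_k$ respectively. These sheets are distinct, both follow $\alpha_i$, and $v$ is low in both. Hence $v\in\cH(\alpha_i)$ for every $i$, and (a) holds.
\end{proof}

\section{Rapid decay and the Baum--Connes conjecture}

A finitely generated group has \emph{rapid decay} if $\|\lambda(f)\|\lesssim\|f\|_2$ for all $f$ supported in the ball of radius $r$. Here and below, $\lesssim$ denotes an inequality up to a factor polynomial in $r$. Hyperbolic groups have this property \cite{dlH}. For $L$ we use it in the dual form
\begin{equation}\label{eq:RDL}
\sum_{|k|\le2r}\Big|\sum_{g\in L}\xi(g)\eta(gk)\Big|^2\lesssim\|\xi\|_2^2\,\|\eta\|_2^2\qquad(\xi,\eta\in\ell^2L),
\end{equation}
with a generating set containing all the $w_i$.

\subsection{Triangles in one sheet}
Let $Y'$ be the $A$-invariant set of low vertices of $Y$.

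\begin{lemma}\label{lem:kernel}
For $f\ge0$ in $\ell^2\G$, let $K_f(y,z)=f(y^{-1}z)$ if $d(y,z)\le2r$, and $K_f(y,z)=0$ otherwise. As an operator on $\ell^2Y'$, this kernel satisfies $\|K_f\|\lesssim\|f\|_2$.
\end{lemma}

\begin{proof}
Let $\xi,\eta\ge0$ be unit vectors in $\ell^2Y'$, extended by zero. By the Cauchy--Schwarz inequality it suffices to bound
$$
\sum_{|g|\le2r}\Big(\sum_y\xi(y)\eta(yg)\Big)^2=\sum_{\gamma\in\G}\ \sum_{d(y,z)\le2r}\xi(y)\xi(\gamma y)\,\eta(z)\eta(\gamma z).
$$
For $\gamma\notin A$, the sum $m_\xi(\gamma)=\sum_y\xi(y)\xi(\gamma y)$ has at most $r$ non-zero terms, by \eqref{eq:overlap}. Hence
$$
\sum_{\gamma\notin A}m_\xi(\gamma)^2\le r\sum_{\gamma,y}\xi(y)^2\xi(\gamma y)^2=r .
$$
The same holds for $\eta$. So these $\gamma$ contribute at most $\sum_{\gamma\notin A} m_\xi(\gamma)m_\eta(\gamma)\le r$.

For $\gamma\in A$, write $y=(x,g)$ and $z=(x',gk)$ with $g,k\in L$. By (G1), $d(y,z)\le2r$ implies $|k|\le2r$ in $L$. So these $\gamma$ contribute at most
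$$
\sum_{x,x'\in T}\ \sum_{|k|\le2r}\Big(\sum_{g\in L}\xi(x,g)\eta(x',gk)\Big)^2,
$$
which is $\lesssim1$ by \eqref{eq:RDL}.
\end{proof}

Let $\Theta$ be the set of triples $(y_1^{-1}y_2,\,y_2^{-1}y_3,\,y_3^{-1}y_1)$, where the $y_i$ satisfy (a) or (b) of Lemma \ref{lem:centre}.

\begin{lemma}\label{lem:theta}
For $f_1,f_2,f_3\ge0$ in $\ell^2\G$,
$$
\sum_{(k_1,k_2,k_3)\in\Theta}f_1(k_1)f_2(k_2)f_3(k_3)\lesssim\|f_1\|_2\|f_2\|_2\|f_3\|_2 .
$$
\end{lemma}

\begin{proof}
Case (a) gives a single term. Call a pair of vertices of $Y'$ \emph{rigid} if $Y$ is the only sheet containing both. In case (b) we may translate so that $Z=Y$ and $z=y_3$ lies in a fixed set of representatives of $A\backslash Y'$. By cyclic symmetry it suffices to treat the triples for which $(z,y_1)$ and $(z,y_2)$ are rigid.

Put $\xi_z(y)=f_3(z^{-1}y)$ and $\eta_z(y)=f_2(y^{-1}z)$ if $(z,y)$ is rigid, and $0$ otherwise. Suppose $z^{-1}y=z'^{-1}y'$ for two such rigid pairs. Then $z$ and $y$ lie in the sheet $zz'^{-1}Y$, so $zz'^{-1}\in A$ and $(z,y)=(z',y')$. Therefore $\sum_z\|\xi_z\|^2\le\|f_3\|_2^2$ and $\sum_z\|\eta_z\|^2\le\|f_2\|_2^2$. Our sum is at most
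$$
\sum_z\langle K_{f_1}\eta_z,\xi_z\rangle\le\|K_{f_1}\|\,\|f_2\|_2\|f_3\|_2,
$$
and Lemma \ref{lem:kernel} applies.
\end{proof}

\subsection{Rapid decay}
We pass from triangles in a sheet to all triangles by the method used in \cite{La1,DS}; see \cite{AD} for classical small cancellation groups.

\begin{prop}\label{prop:RD}
The group $\G$ has rapid decay.
\end{prop}

\begin{proof}
For $|g|\le r$, choose a geodesic $\alpha_g$ from $1$ to $g$ and put $\cH(g)=\cH(\alpha_g)$. Let $f_1,f_2,f_3\ge0$ be supported in the ball of radius $r$. For $k\in\G$, define a matrix $F_i^k$ indexed by $\G$ as follows. Put $F_i^k(a,b)=f_i(g)$ if $g=akb^{-1}$ has length at most $r$ and $a,ak\in\cH(g)$. Put $F_i^k(a,b)=0$ otherwise. Since $(g,a,ak)$ determines $(a,k,b)$, \eqref{eq:hull} gives
$$
\sum_k\|F_i^k\|_{HS}^2\le9r^6\|f_i\|_2^2 .
$$

Let $g_1g_2g_3=1$ with $|g_i|\le r$. Put $(u_1,u_2,u_3)=(1,g_1,g_1g_2)$ and apply Lemma \ref{lem:centre} to the sides $u_i\alpha_{g_i}$. With $a_i=u_i^{-1}y_i$ and $k_i=y_i^{-1}y_{i+1}$, we have $g_i=a_ik_ia_{i+1}^{-1}$ and $a_i,a_ik_i\in\cH(g_i)$. Hence
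$$
\sum_{g_1g_2g_3=1}\ \prod_if_i(g_i)\le\sum_{\Theta}\operatorname{Tr}\big(F_1^{k_1}F_2^{k_2}F_3^{k_3}\big)\le\sum_\Theta\prod_i\|F_i^{k_i}\|_{HS}\lesssim\prod_i\|f_i\|_2,
$$
where the last step is Lemma \ref{lem:theta}.

Applying this with $2r$ in place of $r$, we get constants $C,m$ such that $\|f_1*f_2\|_2\le Cr^m\|f_1\|_2\|f_2\|_2$ whenever both functions are supported in the ball of radius $r$. For a self-adjoint $f$ supported in this ball, iteration gives
$$
\|\lambda(f)\|=\lim_k\|f^{*2^k}\|_2^{2^{-k}}\le\|f\|_2\prod_{k\ge0}\big(C(2^kr)^m\big)^{2^{-k-1}}=C(2r)^m\|f\|_2 .
$$
The general case follows by taking real and imaginary parts.
\end{proof}

\subsection{The assembly map}
An \emph{unconditional completion} of a group ring is a Banach algebra completion in which $|f|\le|f'|$ implies $\|f\|\le\|f'\|$. We use two results.
\begin{itemize}
\item For a group with rapid decay and $s$ large, the completion for a suitable multiple of the norm $\|(1+|\cdot|)^sf\|_2$ is an unconditional completion. Its inclusion in the reduced $C^*$-algebra is an isomorphism in $K$-theory \cite[Proposition 1.2]{La1}.
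\item For a hyperbolic group, the assembly map with values in the $K$-theory of any unconditional completion is an isomorphism \cite{La2,MY}.
\end{itemize}
The following limit argument is the analogue of the one given for $\ell^1$-algebras in \cite{BEL}.

\begin{theorem}\label{thm:BC}
The group $\G$ satisfies the Baum--Connes conjecture.
\end{theorem}

\begin{proof}
Let $\cA$ be the above completion of $\C\G$, and let $\pi_k:\G_k\to\G$ be the quotient map. The norm $\|f\|_k=\big\|\pi_{k*}|f|\big\|_{\cA}$ defines an unconditional completion $\cA_k$ of $\C\G_k$. The maps $\cA_k\to\cA_{k+1}\to\cA$ are contractive. For $f\in\C\G_k$ and $l$ large, $\pi_l$ is injective on the support of the image of $f$ in $\C\G_l$. That image then has norm $\|\pi_{k*}f\|_\cA$. So $\cA$ is the inductive limit of the Banach algebras $\cA_k$.

All the groups are torsion-free. Their assembly maps are thus pairings with the Mishchenko bundle, which is defined over the group ring, and they commute with these morphisms. By Proposition \ref{prop:hyp} and continuity of $K$-theory, $\tilde\mu$ is the composition of the isomorphisms
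\[
K_*(B\G)\cong\varinjlim K_*(B\G_k)\cong\varinjlim K_*(\cA_k)\cong K_*(\cA)\cong K_*(C^*_r\G).\qedhere
\]
\end{proof}

\section{Vanishing with real coefficients}

For complexes of dimension at most three, the Atiyah--Hirzebruch spectral sequence gives a natural isomorphism $\widetilde K_0\cong H_2(\,\cdot\,;\Z)$. Let $x_\Sigma\in\widetilde K_0(B\Sigma)$ correspond to $[\Sigma]$, and put $\xi=\tilde\mu(x_\Sigma)\in K_0(C^*_r\Sigma)$. We keep these names for the images under inclusions of groups. By Lemma \ref{lem:L}(3),
\begin{equation}\label{eq:times}
(\Ad t)_*\xi=n\,\xi\qquad\text{in }K_0(C^*_rW).
\end{equation}

\begin{prop}\label{prop:null}
The class $x_\Sigma\in K_0(B\G)$ is $\cR$-null.
\end{prop}

\begin{proof}
\emph{The factor.} Choose projections $q_j\in\cR$ of trace $n^{-j}$, for $j\ge0$. Choose partial isometries $s_{j,1},\dots,s_{j,n}\in\cR$ with
$$
s_{j,k}^*s_{j,k'}=\delta_{kk'}\,q_{j+1},\qquad\sum_ks_{j,k}s_{j,k}^*=q_j .
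$$
Since $|X_{j+1}|=p^3|X_j|$ and $n>p^3$, the projection $E=\sum_j1_{X_j}\otimes q_j$ has finite trace in $\mathcal L(\ell^2T)\,\overline\otimes\,\cR$. The corner $N$ which it defines is a ${\rm II}_1$-factor. We regard $C^*_r\G\otimes N$ as a subalgebra of $\lambda(\G)''\,\overline\otimes\,N$. Infinite sums below converge strongly.

\smallskip
\emph{Operators along edges.} Let $e_{xx'}$ be the matrix units on $\ell^2T$. For $x\in X_j$ put $q_x=q_j$ and $\varphi(x)=(x,t^j)\in Y\subset\G$. Define a unitary and a $C^*$-algebra by
$$
U=\sum_x\lambda(\varphi(x))\otimes e_{xx}\otimes q_x,\qquad B=U(C^*_r\G\otimes N)U^* .
$$
Fix a type $i$. Take a bounded family $a_e\in q_x\cR q_{x'}$ indexed by the edges $e:x\to x'$ of this type. There are only finitely many labels, so $\sum_e\lambda(\ell(e))\otimes e_{xx'}\otimes a_e$ lies in the algebraic tensor product of $\C\G$ and $N$. Conjugating by $U$, we find
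\begin{equation}\label{eq:edges}
\sum_e\lambda(g_e)\otimes e_{xx'}\otimes a_e\in B,\qquad g_e=\varphi(x)\ell(e)\varphi(x')^{-1}.
\end{equation}
By the definition of $Y$, $g_e=1$ for $i=0,1,2$. For $i\ge3$ and $x\in X_j$, we have $g_e=t^jw_it^{-j}\in A\subset\G$.

Let $\zeta_j\in\ell^2X_j$ be the positive constant unit vector. Let $P_{j,j'}$ be the rank one partial isometry taking $\zeta_{j'}$ to $\zeta_j$. We apply \eqref{eq:edges} in three ways.

\begin{itemize}
\item For $i=1,2$ and $a_e=q_x$ we get unitaries $u_1,u_2\in B$. By expansion, $0$ is isolated in the spectrum of $4-u_1-u_1^*-u_2-u_2^*$. As in \cite{HLS}, the projection onto its kernel belongs to $B$. This projection is
$$
P=\sum_{j\ge0}1\otimes P_{j,j}\otimes q_j .
$$
\item The formula
$$
\rho(w)=\sum_{j\ge0}\lambda(t^jwt^{-j})\otimes P_{j,j}\otimes q_j
$$
defines a multiple of the regular representation of $W$ on the range of $P$. For $i\ge3$ and $a_e=q_x$, the compression of \eqref{eq:edges} by $P$ is $\rho(w_i)$. So we get a morphism $\rho:C^*_rW\to B$.
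\item For $i=0$, take $a_e=p^{3/2}s_{j,k}$ when $e$ starts in $X_j$. Since $|X_j|/\sqrt{|X_j||X_{j+1}|}=p^{-3/2}$, compression by $P$ gives
$$
S_k=\sum_{j\ge0}1\otimes P_{j,j+1}\otimes s_{j,k}\in B\qquad(1\le k\le n).
$$
\end{itemize}

\emph{The cancellation.} Put $Q=1\otimes P_{0,0}\otimes1$. Then $S_k^*S_{k'}=\delta_{kk'}(P-Q)$, so $Q\in B$. On $C^*_r\Sigma$ write $\rho=\theta\oplus\rho'$, where $\theta=Q\rho$ and $\rho'=(P-Q)\rho$. For $g\in\Sigma$,
$$
\sum_{k=1}^nS_k\,\rho'(g)\,S_k^*=\sum_{j\ge0}\lambda(t^{j+1}gt^{-j-1})\otimes P_{j,j}\otimes q_j=\rho(tgt^{-1}).
$$
Together with \eqref{eq:times}, this gives in $K_0(B)$
$$
n\,\rho'_*\xi=\rho_*(\Ad t)_*\xi=n\,\theta_*\xi+n\,\rho'_*\xi .
$$
Hence $n\,\theta_*\xi=0$.

Since $X_0$ is finite, the partial isometry $QU$ lies in $C^*_r\G\otimes N$. It intertwines $U^*\theta(\cdot)U$ with the morphism $a\mapsto a\otimes P_{0,0}\otimes1$. So $n\,\xi\otimes[P_{0,0}\otimes1]=0$ in $K_0(C^*_r\G\otimes N)$. The projection $P_{0,0}\otimes1$ is full in the simple algebra $N$, with corner $\cR$. Thus $n\,\xi\otimes[1]=0$ in $K_0(C^*_r\G\otimes\cR)$. Finally, applying an isomorphism of $\cR$ onto $q_1\cR q_1\subset\cR$, we obtain $\xi\otimes[1]=n\,\xi\otimes[q_1]=0$.
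\end{proof}

\begin{theorem}\label{thm:A}
The finitely generated torsion-free group $\G$ satisfies the Baum--Connes conjecture, and $x_\Sigma$ is a non-zero element of the kernel of $\mu_\tau$.
\end{theorem}

\begin{proof}
The Chern character of $x_\Sigma$ is $[\Sigma]$. So $x_\Sigma$ is non-zero in $K_0(B\G)\otimes\R$ by Proposition \ref{prop:asph}. Apply Theorem \ref{thm:BC} and Proposition \ref{prop:null}.
\end{proof}

In particular the map $\beta:K_0(C^*_r\G)\otimes\R\to K_{0,\R}(C^*_r\G)$ is not injective.

\section{Finite presentation and the size of the kernel}\label{sec:more}

\subsection{A finitely presented example}

\begin{theorem}\label{thm:B}
There is a finitely presented group $G\in\cB$ for which $\mu_\tau$ is neither injective nor surjective.
\end{theorem}

\begin{proof}
We first embed $\G$ in a finitely presented group of $\cB$, using Mihailova's fibre product and a form of Higman's rope trick.

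The labelling is computable and $L$ has solvable word problem, so $\G$ is recursively presented. By Higman's theorem \cite{Hi} it embeds in a finitely presented group $\G'$. Write $\G'$ as a quotient of a free group $F'$ on a finite set containing $S$. The fibre product $\Phi=F'\times_{\G'}F'$ is finitely generated: it is generated by the diagonal and the pairs $(w,1)$ with $w$ a defining relator. So the HNN extension
$$
K=\langle\,F'\times F',\ s\mid[s,\Phi]=1\,\rangle
$$
is finitely presented. It belongs to $\cK$ by (P1) and (P3).

Let $F=F(S)\times1$. Then $F_0=F\cap\Phi$ is the kernel of $F\to\G$. By Britton's lemma, $D=\langle F,sFs^{-1}\rangle$ is the double $F*_{F_0}F$. Let $\psi:D\to\G$ be the quotient map on $F$ and trivial on $sFs^{-1}$. Take two copies $K_1,K_2$ of $K$, and write $g_1,g_2$ for the copies of $g\in K$. Put
$$
H=(K_1\times\G)*_DK_2,\qquad\text{where }g_1\psi(g)=g_2\text{ for }g\in D .
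$$
By (P2) and (P3), $H\in\cB$.

The group $H$ is finitely presented. Indeed, keep the relations of $K_1$ and $K_2$, the commutation of the generators of $K_1$ with those of $\G$, and the amalgamation relations for $g\in S\cup sSs^{-1}$. For a word $w\in F_0$, these imply
$$
w_1\,w(S)=w_2=(sws^{-1})_2=(sws^{-1})_1=w_1,
$$
where $w(S)$ is $w$ read in the generators of $\G$. So the relations of $\G$ follow.

Let $C=\langle s_1\rangle\times\Sigma\subset H$ and $y=[S^1]\times x_\Sigma\in K_1(BC)$. The image of $y$ in $K_1(BH)$ is $\cR$-null. Its Chern character $[s_1]\times[\Sigma]$ is non-zero in $H_3(K_1\times\G;\Q)$. It remains non-zero in $H_3(H;\Q)$ by Mayer--Vietoris, because $H_3(D;\Q)=0$.

Now let $G=H*_CH$. This group is finitely presented. It belongs to $\cB$, since $C\in\cK$ by (P1). It retracts onto $H$, so $y$ gives a non-zero element of the kernel of $\mu_\tau$ for $G$.

It remains to show that $\mu_\tau$ is not surjective. Pimsner's sequence
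$$
K_0(C^*_rG\otimes\cR)\xrightarrow{\ \partial\ }K_1(C^*_rC\otimes\cR)\longrightarrow K_1(C^*_rH\otimes\cR)^2
$$
provides $z$ with $\partial z=\tilde\mu(y)\otimes[1]$. Let $z_\tau\in K_{0,\R}(C^*_rG)_\tau$ be the product of the class of $z$ with $[\tau]$. By (P3), $\partial$ comes from an equivariant Kasparov class, so it commutes with the central element $[\tau]$. Moreover $[\tau]$ fixes the image of assembly with coefficients in $c_0(G/C)$, since $G$ is torsion-free. Hence $\partial z_\tau=\mu_\R(y)$ in $K_{1,\R}(C^*_rC)$.

Suppose that $z_\tau=\mu_\tau(y')$ with $y'\in K_0(BG)\otimes\R$. Then $\mu_\R(\partial y')=\mu_\R(y)$. As $C\in\cK$, the map $\mu_\R$ is injective for $C$, so $y=\partial y'$. By Mayer--Vietoris, $y$ vanishes in $K_1(BH)\otimes\R$. This is a contradiction.
\end{proof}

\subsection{Groups for which $\mu_\tau$ has rank one}
We use Leary's metric Kan--Thurston theorem \cite{Le}. It assigns to a connected simplicial complex $X$ a locally CAT(0) cube complex $T_X$ and a homology isomorphism $T_X\to X$. The construction is natural for inclusions, which become inclusions of totally geodesic subcomplexes. It takes finite complexes to finite complexes, and $T_X$ is the union of the $T_{X'}$ over the finite subcomplexes $X'$. For countable $X$, the group $\pi_1T_X$ is thus an increasing union of torsion-free a-T-menable groups, and belongs to $\cK$. The use of acyclic groups in the amalgam below goes back to \cite{BDH}.

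\begin{theorem}\label{thm:C}
Every $G_0\in\cB$ embeds in a group $G\in\cB$ such that $H_m(G_0;\Q)\to H_m(G;\Q)$ is injective for all $m\ge2$ and $\mu_\tau$ vanishes on $\widetilde K_*(BG)\otimes\R$.
\end{theorem}

\begin{proof}
Let $X$ be the weak product of the Eilenberg--MacLane spaces $K(H_m(G_0;\Q),m)$ for $m\ge2$. The tautological map $BG_0\to X$ is injective on rational homology in degrees at least two. The reduced rational homology of the H-space $X$ is spanned by countably many Pontryagin products $v=v_1\cdots v_k$. Here $v_i$ is the image of the fundamental homology class under a map $K(\Q,m_i)\to X$, with $m_i\ge2$.

Fix such a product $v$, of degree $m$. By Proposition \ref{prop:asph}, some class in $H^2(\G;\Q)$ takes the value $1$ on $[\Sigma]$. So there is a map $B\G\times\mathbb T^{m_1-2}\to K(\Q,m_1)$ taking $[\Sigma]\times[\mathbb T^{m_1-2}]$ to the fundamental class. There are also maps $\mathbb T^{m_i}\to K(\Q,m_i)$ preserving fundamental classes. Multiplying in $X$, we obtain a map $B(\G\times\Z^{m-2})\to X$. It takes the Chern character of the $\cR$-null class $x_\Sigma\times[\mathbb T^{m-2}]$ to $v$.

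Let $G_1\in\cB$ be the free product of $G_0$ and of these groups $\G\times\Z^{m-2}$, one for each $v$. Together, our maps define $f:BG_1\to X$. We may take $f$ to be an inclusion of countable simplicial complexes. Apply Leary's theorem to $f$ and to the inclusion of $BG_1$ in its cone. We get inclusions $J\subset J'$ and $J\subset J''$ of groups in $\cK$, and a homomorphism $\pi:J\to G_1$. The group $J''$ is acyclic, $\pi$ is a homology isomorphism, and $H_*(J)\to H_*(J')$ identifies with $f_*$. Put
$$
G=(G_1\times J'')*_JJ',
$$
where $J$ embeds in the first factor by $g\mapsto(\pi(g),g)$. Then $G\in\cB$ by (P2) and (P3).

This embedding of $J$ is a homology isomorphism. By Mayer--Vietoris, so is $J'\to G$. Thus $H_*(G_1)\to H_*(G)$ identifies with $f_*$. It is therefore injective on $H_m(G_0;\Q)$ for $m\ge2$, and $\widetilde K_*(BG)\otimes\Q$ is spanned by $\cR$-null classes.
\end{proof}

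\begin{remark}\label{rem:low}
The range $m\ge2$ is optimal. Let $G$ be any countable group, and let $y\in K_*(BG)\otimes\R$ satisfy $\mu_\tau(y)=0$. The $\tau$-parts for the full and reduced group algebras agree \cite[Proposition 3.3]{AAS}, so the image of $y$ in $K_{*,\R}(C^*G)$ is zero. Its image in $K_{*,\R}(C^*G_{\rm ab})$ is then zero too. Since $\mu_\tau$ is injective for abelian groups, by \cite{HK} and \cite[Theorem 3.10]{AAS}, $y$ vanishes in $K_*(BG_{\rm ab})\otimes\R$. Hence the Chern character of $y$ has no component of degree $0$ or $1$. In particular $\mu_\tau$ always has rank at least one, and the groups of Theorem \ref{thm:C} attain this minimum.
\end{remark}

\end{document}
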